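# Extended states in multichannel lattices: application to copper-mean wires

Claude

*Autonomous unpublished manuscript*

**Abstract.** We ask whether the extended electronic states of the copper-mean chain survive in wires with several channels or longer-range hopping, where the dimer condition and the usual trace map are not available. By renormalising transfer matrices of arbitrary size we prove that they do. A weakly modulated strip of any width, or chain with any finite hopping range, has a set of energies of Hausdorff dimension one at which every open channel carries a bounded, non-decaying wavefunction. No relation among the hamiltonian parameters is needed, and evanescent channels are allowed. The result also holds for the nickel-mean and other generalised Fibonacci sequences, and at strong modulation near energies where the block transfer matrices commute in a non-degenerate way. It implies spreading of wave packets with the ballistic exponent. For the chain studied by Sil et al. (1993), it shows that their countable family does not exhaust the extended states.

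---

Extended states have long been known in several 1D lattices without periodicity, among them the random dimer chain [1] and the copper-mean and period-doubling chains [2–4]. Sil, Karmakar, Moitra and Chakrabarti [3] traced those of the copper-mean chain (CMC) to dimers that reappear at every length scale, and obtained an infinite family of special energies. Bovier and Ghez [5] pointed out that such families are countable. They also noted that strips and chains with longer-range hopping lay outside the existing theorems, for want of a trace map.

The closest later results still rest on $2\times2$ matrices. Lower bounds were found for the Hausdorff dimensions of the Thue–Morse and period-doubling spectra [6,7], and Liu and Lv [8] recently proved that the former equals one. These theorems concern the spectrum, and do not assert that the wavefunctions are bounded. In ladders, extended states have been obtained by choosing the parameters so that the channels decouple [9]. In this paper we construct a set of extended states of dimension one for open sets of multichannel hamiltonians.

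A simple example shows the difficulty. In a single chain a dimer is invisible when its transfer matrix $M^2$ equals $-I$. This is the one equation $\mathrm{Tr}\,M=0$ for the one unknown $E$. In a ladder with two coupled legs $M$ is a $4\times4$ matrix, and both channels would have to resonate at the same energy. The energy alone cannot in general arrange this, at any length scale.

We therefore ask for less: the scattering between modes need not vanish at any scale, provided it is summable over the scales. Renormalisation multiplies each scattering amplitude by a factor depending on the relative phase of the two modes involved. For one channel this is the known behaviour of the pseudo-invariant of the trace map [10]. Liu and Lv [8] select nested intervals on which a single product of such factors is small, and we also use a nested selection. The new problem is to make many products small at once with only one parameter at our disposal. We solve it by showing that their logarithms cannot cancel in any positive combination.

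We consider the substitution $L\to L^pS^q$, $S\to L$, with $p\ge1$ and $q\ge2$. Its blocks and its scale factor $\lambda>1$ are given by

$$W_{-1}=S,\quad W_0=L,\quad W_{n+1}=W_n^pW_{n-1}^q,\qquad \frac p\lambda+\frac q{\lambda^2}=1. \tag{1}$$

*We assume throughout that either $\lambda$ is irrational or $q=p+1$.* In the second case $\lambda=q$. The copper mean is $(p,q)=(1,2)$ and the nickel mean is $(1,3)$. The length $\ell_n$ of $W_n$ is of order $\lambda^n$. Let $W_\infty$ be the limiting word, and $\Omega$ the set of two-sided sequences all of whose finite subwords occur in $W_\infty$.

For each $n\ge2$, $W_\infty$ splits into *blocks of level $n$*, equal to $W_n$ or $W_{n-1}$ and arranged like the letters of $W_\infty$. Both begin with $W_{n-1}$, so in this splitting a block $W_j$ is always followed by the word $W_{j-1}$. By taking limits, each sequence in $\Omega$ splits in the same way, with its blocks arranged by another sequence in $\Omega$.

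The wire has $d$ orbitals on each site and hopping range $R$:

$$(H\psi)(x)=\sum_{|y-x|\le R}H_{xy}\psi(y),\qquad \psi(x)\in\mathbb C^d,\quad H_{yx}=H_{xy}^*. \tag{2}$$

The matrices $H_{x,x+R}$ are invertible. Each $H_{xy}$ is an arbitrary function of $y-x$ and of the letters of a sequence in $\Omega$ within a fixed distance of $x$. Two hamiltonians with the same $d$, $R$ and fixed distance are close if these finitely many matrices are close. The model of Ref. [3] has $d=R=1$.

We call $E$ *$N$-fold extended* if, for every sequence in $\Omega$, the bounded solutions of $H\psi=E\psi$ form a space of dimension $N$, and every nonzero one satisfies $\inf_x\sum_{y=x}^{x+2R-1}|\psi(y)|^2>0$.

The values of $\psi$ on $2R$ consecutive sites are propagated by transfer matrices of size $2Rd$. For real $E$ these conserve the current $2\,\mathrm{Im}\sum_{y<x\le y'}\psi(y)^*H_{yy'}\psi(y')$. This is a non-degenerate hermitian form, because the hopping across a cut is block triangular with invertible diagonal.

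Shift the numbering of the letters so that the transfer matrix and the current form at $x$ depend only on letters from $x$ onwards. For large $n$, a block $W_n$ followed by $W_{n-1}$ then has a definite transfer matrix $T_n(E)$, with the same current form at both ends. Hence

$$T_{n+1}=T_{n-1}^qT_n^p, \tag{3}$$

and for real $E$ the spectrum of $T_n$ is symmetric under $\zeta\mapsto1/\bar\zeta$.

For a vector $\theta=(\theta^1,\dots,\theta^N)$ we write $e^{i\theta}$ for the corresponding diagonal matrix. For a pair $\rho=(j,j')$ with $j<j'$ we put $\theta^\rho=\theta^j-\theta^{j'}$. On diagonal matrices Eqn. (3) becomes

$$\theta_{k+1}=p\theta_k+q\theta_{k-1}. \tag{4}$$

Call a real energy $E_0$ a *seed* if, for some large $n$, the matrices $A=T_n$ and $B=T_{n-1}$ have the following three properties at $E_0$.

(i) They preserve a splitting $V^-\oplus V^0\oplus V^+$, with $\dim V^0=N\ge2$. In a suitable norm both strictly contract $V^-$, and both inverses strictly contract $V^+$. In a basis of $V^0$ they equal $e^{ia_0}$ and $e^{ia_{-1}}$, with real vectors $a_0,a_{-1}$. The evanescent spaces $V^\pm$ may be zero.

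(ii) In that basis the numbers

$$u^j=-i\,\frac{(\lambda A^{-1}\partial_EA+qB^{-1}\partial_EB)_{jj}}{\lambda+q/\lambda} \tag{5}$$

are real and distinct. We order them so that every $u^\rho>0$.

(iii) When $a_k$ is continued by Eqn. (4), no $a_k^\rho$ tends to zero modulo $2\pi$. If $q=p+1$, the vector $a_k-\lambda a_{k-1}$ equals $(-1)^k\varphi$ for a fixed $\varphi$, and we require the stronger condition that every $\varphi^\rho/\pi$ be irrational.

These properties pass to higher levels and are unaffected by analytic changes of basis. We shall see at the end that seeds are dense in the bands of ordinary uniform wires, and that the chain of Ref. [3] has one. Our main result is the following.

**Theorem.** *Let $E_0$ be a seed of $H_0$ and let $\mathcal I$ be an open interval containing it. For every $H$ sufficiently close to $H_0$, including $H_0$ itself, the $N$-fold extended energies in $\mathcal I$ form a set of Hausdorff dimension one.*

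We begin the proof by removing the evanescent channels. Regard the two blocks in the definition of the seed as the letters $L$ and $S$, and count levels and lengths from there. Let $E$ range over a small complex neighbourhood of $E_0$, and $H$ over a small neighbourhood of $H_0$. Use the Euclidean norm in the given basis of $V^0$, and the maximum of the norms on direct sums.

Split the space either as $V^-\oplus(V^0\oplus V^+)$ or as $(V^-\oplus V^0)\oplus V^+$. The preimage under $T=A$ or $B$ of the graph of a small map $\Gamma$, from the first summand to the second, is the graph of

$$(T_{22}-\Gamma T_{12})^{-1}(\Gamma T_{11}-T_{21}). \tag{6}$$

By (i), both maps (6) send a small ball into itself and contract it by a factor $\gamma<1$. Composing them along any one-sided sequence $\xi$, starting from $\Gamma=0$, gives a limit $\Gamma(\xi)$. This is the usual graph transform [11]. The limit is holomorphic in $E$, continuous in $H$, and of size $O(|E-E_0|+\|H-H_0\|)$. It changes by $O(\gamma^k)$ if $\xi$ is changed after its first $k$ letters.

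The two limiting graphs are nested, since the spaces we pulled back were nested. Let $F(\xi)$ lift $V^-$ to the first graph, lift $V^0$ to the second, and fix $V^+$. If $T$ belongs to the first letter of $\xi$, and $\xi^+$ is $\xi$ without that letter, then $F(\xi^+)^{-1}TF(\xi)$ is block upper triangular. Call its middle block $G(\xi)$. After shrinking the neighbourhoods, the first block and the inverse of the last have norm at most $\gamma$, while $\|G^{\pm1}\|\le\Lambda$ with $\Lambda^{(p+q)^3}\gamma<1$.

Let $M_n$ be the product of the $G$'s over one period of $W_nW_nW_n\cdots$. Its eigenvalues are exactly those of $T_n$ with modulus between $\Lambda^{-\ell_n}$ and $\Lambda^{\ell_n}$. For real $E$ they too are therefore symmetric under $\zeta\mapsto1/\bar\zeta$.

By telescoping, the product of the $G$'s over any $W_n$ followed by $W_{n-1}$ differs from $M_n$ by at most $C\ell_n\Lambda^{\ell_n}\gamma^{\ell_{n-1}}$. Likewise Eqn. (3) holds for the $M_n$ with error at most $C\ell_{n+1}\Lambda^{\ell_{n+1}}\gamma^{\ell_{n-2}}$. Since $\ell_{n+1}\le(p+q)^3\ell_{n-2}$, both errors are below $4^{-n}$ for large $n$, uniformly in $E$ and $H$. In particular,

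$$\|M_{n+1}-M_{n-1}^qM_n^p\|\le4^{-n}. \tag{7}$$

Next we show that near the seed the renormalised wire looks like $N$ independent modes. For $H=H_0$, for $k=-1,0$, and uniformly for bounded complex $z$,

$$M_{n+k}(E_0+\lambda^{-n}z)-e^{i(a_{n+k}+\lambda^kuz)}\longrightarrow0\qquad(n\to\infty). \tag{8}$$

As $F-I$ has zero diagonal blocks, $G$ differs from the middle block of $A$ or $B$ by $O(|E-E_0|^2)$. There are $O(\lambda^n)$ factors, each of norm $1+O(\lambda^{-n})$. At a cost $O(\lambda^{-n})$ we may therefore replace $M_n$ by the product $\widetilde M_n$ of these middle blocks, which obeys Eqn. (3) exactly.

Put $Y_n=-i\lambda^{-n}\widetilde M_n^{-1}\partial_E\widetilde M_n$ at $E_0$, and

$$Q(\zeta)=1+\zeta+\dots+\zeta^{q-1}.$$

Differentiating Eqn. (3), we find that a diagonal entry of $Y_n$ satisfies $y_{n+1}=(p/\lambda)y_n+(q/\lambda^2)y_{n-1}$. It converges to $u^j$, since $y_n+(q/\lambda^2)y_{n-1}$ is conserved. An off-diagonal entry satisfies

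$$|y_{n+1}|\le\frac p\lambda|y_n|+\frac{|Q(e^{ia^\rho_{n-1}})|}{\lambda^2}|y_{n-1}|.$$

Thus $\max(|y_n|,|y_{n-1}|)$ never increases. By (iii), $|Q|\le q-c$ infinitely often for some $c>0$, and each time this maximum drops by a fixed factor within two steps. Hence $Y_n\to\mathrm{diag}\,u$.

Given $\epsilon>0$, fix two consecutive levels $l$ at which $Y_l$ is within $\epsilon$ of its limit. There,

$$\widetilde M_l(E_0+v)=e^{i(a_l+\lambda^luv)}+O(\epsilon\lambda^l|v|)+O_l(|v|^2).$$

Multiplying $O(\lambda^{n-l})$ such factors with $v=\lambda^{-n}z$ gives an error $O(\epsilon)+o(1)$. This proves Eqn. (8).

We now describe the data carried from one scale to the next. The constants $r,\kappa,C_0$ and $s\in(0,1]$ will be fixed below. A *stage* consists of a large level $n$, a disc $|z|<r$ in the variable $z=\lambda^n(E-E_*)$ with $E_*$ real, a holomorphic invertible matrix $P(z)$, and positive numbers $b_\rho$. On the disc we require the following.

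First, for $k=-1,0$ the eigenvalues of $M_{n+k}$ are the entries of $e^{i\theta_k(z)}$. Here $\theta_k$ is holomorphic and real for real $z$, and every $\theta_k^\rho$ is at distance at least $\kappa$ from $2\pi\mathbb Z$.

Second, with $K_n=M_nM_{n-1}-M_{n-1}M_n$, both entries of $P^{-1}K_nP$ belonging to the pair $\rho$ have modulus at most $b_\rho$. These entries are the scattering amplitudes.

Third,

$$P^{-1}M_nP=e^{i\theta_0},\qquad \|P^{-1}M_{n-1}P-e^{i\theta_{-1}}\|\le C_0\delta,\qquad \delta:=\Big(\sum_\rho b_\rho^s\Big)^{1/s}\ge2^{-n}. \tag{9}$$

We call $\delta$ the *size* of the stage. Its *drift* $\eta$ is the supremum over the disc of $\|P-I\|$, of $|\lambda^{-k}\partial_z\theta_k-u|$ for $k=-1,0$, and, if $q=p+1$, of the distance modulo $2\pi$ from $\theta_0-\lambda\theta_{-1}$ to $\pm\varphi$. We shall always have $\eta\le\eta_0$, where $\eta_0\le\min(1/2,\min_\rho u^\rho/4)$.

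Continue the $\theta_k$ by Eqn. (4). By Eqn. (1), each $\lambda^{-k}\partial_z\theta_k$ is a convex combination of the preceding two, so it stays within $\eta$ of $u$. If $q=p+1$, then $\theta_k-\lambda\theta_{k-1}$ merely alternates in sign.

These bounds on the derivatives let us choose constants independent of the stage and of an integer $m$. Choose $r_1$ so small that, for real $t$ and $k\le m$, the function $Q(e^{i\theta_k^\rho})$ varies by at most $\lambda^{k-m}$ on $|z-t|\le3r_1\lambda^{-m}$.

On the real interval of radius $r_1\lambda^{-m}$ about $t$, the points where some $\theta_m^\rho$ or $\theta_{m-1}^\rho$ is within $3\kappa$ of $2\pi\mathbb Z$ form a fraction $O(\kappa)$. Choose $\kappa$ so that a point $t'$ remains. Then choose $r\le r_1$ so that these phases keep a distance $2\kappa$ from $2\pi\mathbb Z$ on $|z-t'|<2r\lambda^{-m}$. Finally, fix $m_*$ with $3r_1\lambda^{-m_*}\le r/2$.

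The effect of $m$ renormalisation steps is measured by

$$f_\rho(m,t)=\sum_{k=-1}^{m-2}\log\Big(|Q(e^{i\theta_k^\rho(t)})|+\lambda^{k-m}\Big), \tag{10}$$

in the following precise sense.

**(A)** *Let $m\ge m_*$ and $-r/2\le t\le r/2$, and let $\delta$ be small enough depending on $m$. There is a stage at level $n+m$ whose disc lies in $|z-t|\le2r_1\lambda^{-m}$. Its amplitudes may be taken to be any numbers*

$$b'_\rho\ge C_*e^{f_\rho(m,t)}b_\rho+C_m\delta^2 \tag{11}$$

*giving a size at least $2^{-n-m}$. Its drift is at most $\eta+C_m\delta$, and its frame is $P(I+O_m(\delta))$. The constant $C_*$ is independent of $m$, and neither constant depends on $s$.*

To see this, note that $4^{-n}\le\delta^2$. Eqns. (7) and (9) give

$$P^{-1}M_{n+k}P=e^{i\theta_k}+O_m(\delta),\qquad -1\le k\le m, \tag{12}$$

and, for $n\le l<n+m$,

$$K_{l+1}=-\sum_{j=0}^{q-1}M_{l-1}^{\,j}K_lM_{l-1}^{\,q-1-j}M_l^p+O_m(\delta^2). \tag{13}$$

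In the frame $P$, the matrix $K_n$ has zero diagonal and is $O(\delta)$. We may therefore replace the $M$'s in Eqn. (13) by their diagonal approximations (12), at a cost $O_m(\delta^2)$. Each entry is then multiplied at each step by $Q(e^{i\theta_k^\rho})$ and by exponentials of the phases. On $|z-t|\le3r_1\lambda^{-m}$ we have $|\mathrm{Im}\,\theta_k|\le C\lambda^{k-m}$, so the product of all the exponentials is bounded by a constant $C_*$. This gives the bound (11) in the old frame.

It remains to restore Eqn. (9). On $|z-t'|<2r\lambda^{-m}$ the entries of $e^{i\theta_m}$ are separated, and so are those of $e^{i\theta_{m-1}}$. By Eqn. (12), $M_{n+m}$ and $M_{n+m-1}$ have simple holomorphic eigenvalues there, with phases differing from these by $O_m(\delta)$. The symmetry $\zeta\mapsto1/\bar\zeta$ makes the new phases real on the real axis. Cauchy's estimate bounds the change in their derivatives by $O_m(\delta)$ on the disc of half the radius, which we take as the new disc.

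The spectral projections of $M_{n+m}$, applied to the columns of $P$, give a diagonalising frame $P(I+O_m(\delta))$. Passing to it changes $K_{n+m}$ by $O_m(\delta^2)$. In this frame an off-diagonal entry of $M_{n+m-1}$ equals that of $K_{n+m}$ divided by a difference of eigenvalues of $M_{n+m}$. Together with Gershgorin's theorem, this gives the inequality in Eqn. (9) for the new stage, with a constant depending only on $N,u,\kappa$ and $r$. We take that constant as $C_0$, and (A) is proved.

We come to the main point, which is that the energy can be used to reduce all the amplitudes together. Call a solution $\alpha_k$ of Eqn. (4) modulo $2\pi$ *admissible* if either $\lambda$ is irrational or $\alpha_0-\lambda\alpha_{-1}=\pm\varphi$.

**(B)** *Let $\theta_k(t)=\alpha_k+\lambda^kut$ with $\alpha_k$ admissible, and let $w_\rho\ge0$ have sum one. Then*

$$\inf_{m\ge m_*,\ |t|\le r/2}\ \sum_\rho w_\rho f_\rho(m,t)=-\infty. \tag{14}$$

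Suppose instead that the infimum is finite. The zeros $\chi$ of $Q$ are simple and lie on the unit circle, and $Q(0)=1$. Hence

$$h(z)=\sum_\rho w_\rho\sum_{k\ge-1}\log\big|Q(e^{i(\alpha_k^\rho+\lambda^ku^\rho z)})\big|$$

is harmonic in the upper half-plane.

Both $\log(|Q(e^{i\theta})|+\epsilon)$ and $\log|Q(e^{i\theta-\epsilon})|$ differ from $\log|Q(e^{i\theta})|$ by $O(\sqrt\epsilon)$ in $L^1(d\theta)$, because $\log(1+x)\le\sqrt x$ and $|Q|^{-1/2}$ is integrable. For $\lambda^{-m-1}<y\le\lambda^{-m}$, the terms of $h(t+iy)$ with $k\ge m-1$ have a bounded sum. Summing a geometric series for the other terms, we obtain

$$\int_{-r/2}^{r/2}\Big|h(t+iy)-\sum_\rho w_\rho f_\rho(m,t)\Big|\,dt\le C.$$

The subharmonic function $h^-=\max(-h,0)$ therefore has bounded integrals over these horizontal segments as $y\downarrow0$. By Fubini's theorem it is also integrable on the vertical sides of some rectangle based on a subinterval. Raise the base of this rectangle to height $y$. The harmonic measure seen from a fixed interior point has a density bounded independently of small $y$. So the Poisson integrals of $h^-$ increase, as $y\downarrow0$, to a finite harmonic majorant.

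Thus $h$ is a difference of two positive harmonic functions in the rectangle. By Fatou's theorem [12], such functions have finite non-tangential limits at almost every point of the base. Fix a point $t$ where $h$ has such a limit. Then $h(t+\lambda^{-n}z)$ tends to a constant, locally uniformly in the upper half-plane, and its derivatives tend to zero.

Along a subsequence the phases $\alpha_{n+k}+\lambda^{n+k}ut$ converge modulo $2\pi$, for every $k\in\mathbb Z$, to an admissible two-sided sequence $\beta_k$. Minus the $y$-derivative at $z=x+i$ of the terms of level at least $n-l$ converges to

$$g_l(x)=\sum_\rho w_\rho\sum_{k\ge-l}\lambda^ku^\rho\sum_\chi\mathrm{Re}\,\frac{\zeta_{\rho k}}{\zeta_{\rho k}-\chi},\qquad \zeta_{\rho k}=e^{i(\beta_k^\rho+\lambda^ku^\rho(x+i))}.$$

Since $\mathrm{Re}\,[\zeta/(\zeta-\chi)]<1/2$ for $|\zeta|<1$, the omitted terms are bounded above by $C\lambda^{-l}$. The total tends to zero, so $g_l\ge-C\lambda^{-l}$ everywhere.

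Now $\zeta/(\zeta-\chi)=-\sum_{j\ge1}(\zeta/\chi)^j$, so $g_l$ is an absolutely convergent trigonometric series of mean zero. The mean of $|g_l|$, and hence every Fourier coefficient of $g_l$, is at most $2C\lambda^{-l}$ in modulus. Letting $l\to\infty$, we find that for every $\omega>0$,

$$\sum_{\rho,k:\ \omega/(\lambda^ku^\rho)\in\mathbb N}w_\rho\lambda^ku^\rho\sum_\chi\big(e^{i\beta_k^\rho}/\chi\big)^{\omega/(\lambda^ku^\rho)}=0. \tag{15}$$

We show that this is impossible. Fix a pair $\rho_0$ with $w_{\rho_0}>0$.

If $\lambda$ is irrational, so is $\lambda^k$ for $k\ne0$, since the algebraic conjugate of $\lambda$ has smaller modulus. For each $\rho$ there is then at most one $k$ with $\lambda^ku^\rho/u^{\rho_0}$ rational. Let $\omega_0$ be a common multiple of these finitely many numbers $\lambda^ku^\rho$. For $\omega=j\omega_0$, Eqn. (15) says that a positive combination of the $j$-th powers of finitely many unimodular numbers vanishes for all $j\ge1$. After equal numbers are grouped, the Vandermonde determinant excludes this.

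If $q=p+1$, keep only the pairs with $u^\rho/u^{\rho_0}$ rational, and write $u^\rho=n_\rho u_*$ with positive integers $n_\rho$. Let $\mu_k$ be the measure on $\mathbb R/2\pi\mathbb Z$ which, for each such $\rho$, puts mass $w_\rho$ at every zero of $Q(e^{i(\beta_k^\rho+n_\rho x)})$. It has at most $J=(q-1)\sum n_\rho$ atoms. With $D$ the map $x\mapsto\lambda x$, define

$$\nu_k=\sum_{j\ge0}\lambda^{-j}D^j_*\mu_{k-j},\qquad\text{so that}\qquad \nu_{k+1}=\mu_{k+1}+\lambda^{-1}D_*\nu_k. \tag{16}$$

For $\omega=l\lambda^ku_*$, with $l$ a positive integer not divisible by $\lambda$, the left side of Eqn. (15) equals $\lambda^ku_*\int e^{-ilx}d\nu_k$. All these Fourier coefficients vanish, so $\nu_k$ is invariant under rotation by $2\pi/\lambda$.

It follows that $\lambda^{-1}D_*$ replaces each group of $\lambda$ equal atoms of $\nu_k$ by a single atom of the same individual mass. If $A_k$ counts the atoms of $\nu_k$ of mass at least $\epsilon$, Eqn. (16) gives $A_{k+1}\le A_k/\lambda+J$. For fixed $\epsilon$ the $A_k$ are bounded over $k\in\mathbb Z$, so $A_k\le2J$. As $\epsilon$ is arbitrary, $\nu_0$ has at most $2J$ atoms.

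On the other hand, for each $j\ge1$ the measure $\mu_{-j}$ has an atom $x$ with $\beta_{-j}^{\rho_0}+n_{\rho_0}x=2\pi/q$. Since $\lambda=q$, the resulting atom $x_j=\lambda^jx$ of $\nu_0$ satisfies

$$n_{\rho_0}x_j\equiv-\lambda^j\beta_{-j}^{\rho_0}\equiv-\beta_0^{\rho_0}\pm\frac{1-(-\lambda)^j}{1+\lambda}\,\varphi^{\rho_0}\pmod{2\pi},$$

with a sign independent of $j$. These atoms are all distinct, because $\varphi^{\rho_0}/\pi$ is irrational. This contradiction proves (B).

From (A) and (B) we obtain a step that reduces the size by a fixed factor. The admissible pairs $(\alpha_{-1},\alpha_0)$ and the weights $w$ form a compact set, on which $\sum w_\rho f_\rho(m,t)$ is continuous for fixed $(m,t)$. Put $X_\rho=f_\rho+\log C_*$. By (B), a finite list of pairs $(m,t)$, all with $m\le m_1$ say, suffices to achieve $\sum w_\rho X_\rho<-2$ in every case.

For $k\le m_1$, the phases of an actual stage are within $O(\eta)$ of admissible linear ones. We fix $\eta_0$ so small that the same list achieves $\sum w_\rho X_\rho\le-1$ for every stage and every choice of weights. On this list $|X_\rho|\le X$ for a constant $X\ge1$, and we set $s=1/(2X^2)$.

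Now choose $w_\rho=b_\rho^s/\delta^s$, which gives most weight to the largest amplitudes. This way of turning control of every weighted average into control of every component is in the spirit of Blackwell's approachability theorem [13]. From $e^x\le1+x+x^2$ for $|x|\le1$ we get

$$\sum_\rho\big(e^{X_\rho}b_\rho+C_m\delta^2\big)^s\le(1-s+s^2X^2)\,\delta^s+N^2C_m^s\delta^{2s}\le(1-s/4)\,\delta^s$$

for small $\delta$. Enlarging the $b'_\rho$ if necessary, we obtain a stage of size exactly $e^{-1/4}\delta$, at most $m_1$ levels higher. The lower bound in Eqn. (9) is preserved. We call this a *contracting step*.

A contracting step produces only one new disc. To produce many, we use the following estimate.

**(C)** *Given $\epsilon>0$, for all sufficiently large $m$ and every stage, the points $t\in[-r/2,r/2]$ with $f_\rho(m,t)\le\epsilon m$ for all $\rho$ have measure at least $r/2$.*

Indeed, $\log|Q|$ has mean zero on the circle. There are therefore an $\epsilon'>0$ and a real trigonometric polynomial $g$ of mean zero with $\log(|Q(e^{i\theta})|+\epsilon')\le g(\theta)+\epsilon/3$. Thus

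$$f_\rho(m,t)\le\sum_{k=-1}^{m-2}g(\theta_k^\rho(t))+\epsilon m/3+O_\epsilon(1).$$

On our interval, $\partial_t\theta_k^\rho$ is comparable to $\lambda^k$, and $\partial_t^2\theta_k^\rho=O(\lambda^k)$ by Cauchy's estimate. Integration by parts gives $\int g(\theta_k^\rho)g(\theta_l^\rho)\,dt=O_\epsilon(\lambda^{-k})$ whenever $k-l$ exceeds a constant depending on $g$. The sum consequently has mean square $O_\epsilon(m)$, and Chebyshev's inequality proves (C).

The set in (C) contains at least $c\lambda^m$ points at mutual distances at least $5r_1\lambda^{-m}$, with $c>0$ independent of $m$. Apply (A) at each of them. The new discs are at least $r_1\lambda^{-m}$ apart in $z$. For large $m$, and then small $\delta$, we may take their size to be $e^{2\epsilon m}\delta$. Follow each by $\lceil8\epsilon m\rceil+4$ contracting steps. The whole *cycle* replaces one stage by at least $c\lambda^m$ stages of size at most $\delta/e$. It raises the level by at most

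$$m'=m+m_1(8\epsilon m+5)$$

and the drift by $O_{\epsilon,m}(\delta)$.

We can now construct the energies. By Eqn. (8), at a large level $n$ the matrices $M_n$ and $M_{n-1}$ are as close as we wish to diagonal matrices with admissible linear phases on $|z|\le3r_1$. For this fixed $n$, the same holds for every $H$ close enough to $H_0$. Choosing $t'$ and diagonalising as in the proof of (A), we obtain a first stage of arbitrarily small size and drift, whose real diameter lies in $\mathcal I$.

Under repeated contracting steps the increments of the drift form a geometric series. We choose the first stage so that the drift then stays below $\eta_0/2$. This fixes the neighbourhood of $H_0$, independently of $\epsilon$ and $m$.

Given $\epsilon$ and a large $m$, perform contracting steps until the size is so small that cycles can be repeated indefinitely, adding less than $\eta_0/2$ to the drift in all. This is possible because the sizes decrease geometrically from cycle to cycle. The real diameters of the resulting discs define a Cantor set in $\mathcal I$.

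Divide a unit mass equally among the descendants at each cycle. After $j$ cycles every interval has mass at most $(c\lambda^m)^{-j}$, and distinct intervals are at least $c'\lambda^{-jm'}$ apart. The mass distribution principle [14] states that a set carrying a probability measure $\mu$ with $\mu(U)\le C(\mathrm{diam}\,U)^a$ has dimension at least $a$. Our Cantor set therefore has dimension at least

$$\frac{\log(c\lambda^m)}{m'\log\lambda}\ \longrightarrow\ \frac1{1+8\epsilon m_1}\qquad(m\to\infty). \tag{17}$$

Since $m_1$ does not depend on $\epsilon$, this can be made arbitrarily close to one.

It remains to show that each energy in these Cantor sets is extended. It lies in a sequence of stages with levels $n_j$, frames $P_j$ and sizes $\delta_j$, where $n_{j+1}-n_j$ is bounded and $\sum\delta_j<\infty$. Let $n_j\le k<n_{j+1}$. By Eqn. (12) and the estimate preceding Eqn. (7), the product of the $G$'s over any block of level $k$ is unitary up to $O(\delta_j)$ in the frame $P_j$. Moreover, $P_j^{-1}P_{j+1}=I+O(\delta_j)$.

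Every prefix of $W_\infty$ is a string of blocks of non-increasing level, with fewer than $p+q$ blocks of each level. The product over the prefix, and its inverse, are therefore bounded by $C\prod_j(1+C\delta_j)<\infty$. A product over any segment of $W_\infty$ is a quotient of two such products. By continuity of $G$, the same uniform bounds hold along every sequence in $\Omega$.

Return now to the triangular frame $F$. A bounded two-sided solution has zero $V^+$ component, since that component is uniformly expanded. Its $V^0$ component can be prescribed at one point and, if nonzero, stays bounded above and away from zero. The $V^-$ component then obeys a uniformly contracting recursion with a bounded source, which has exactly one bounded two-sided solution. The transfer matrices within the two initial blocks, and their inverses, are bounded. Hence the energy is $N$-fold extended, and the theorem is proved.

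These states are numerous enough to determine the spreading exponent. Fix a sequence in $\Omega$ and an orbital $\Phi$, and put

$$\Pi_\tau(x)=\frac2\tau\int_0^\infty e^{-2t/\tau}\,|(e^{-itH}\Phi)(x)|^2dt,\qquad \langle x^2\rangle_\tau=\sum_xx^2\,\Pi_\tau(x).$$

*Under the hypotheses of the theorem, at least one orbital on any $2R$ consecutive sites satisfies*

$$\lim_{\tau\to\infty}\frac{\log\langle x^2\rangle_\tau}{\log\tau}=2. \tag{18}$$

We use the resolvent approach of Ref. [15]. No nonzero solution vanishes on $2R$ consecutive sites, and the dimension of a countable union is the supremum of the dimensions. One of these orbitals $\Phi$ therefore has the following property. For each $\epsilon>0$ there is a $c>0$ such that the energies having a solution with $\sup|\psi|\le1$ and $|\langle\psi,\Phi\rangle|\ge c$ have dimension greater than $1-\epsilon$. The $1/\tau$-neighbourhood $U$ of these energies has measure at least $\tau^{-\epsilon}$ for large $\tau$.

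For $E'\in U$, the vector $v=(H-E'-i/\tau)^{-1}\Phi$ decays exponentially. With a nearby solution $\psi$ of energy $E$ we have $\langle\psi,\Phi\rangle=(E-E'-i/\tau)\langle\psi,v\rangle$, so that $\sum_x|v(x)|\ge c\tau/2$. Integrate over $U$, and use the Schwarz inequality and Parseval's identity $\int|v(x)|^2dE'=\pi\tau\,\Pi_\tau(x)$. This gives

$$\sum_x\Pi_\tau(x)^{1/2}\ge c'\tau^{(1-\epsilon)/2}.$$

With $\Delta^2=1+\langle x^2\rangle_\tau$, the Schwarz inequality with weight $\Delta^2+x^2$ bounds the same sum by $C\Delta^{1/2}$. Thus $\Delta\ge c''\tau^{1-\epsilon}$. The bound $\Delta=O(\tau)$ holds because $[H,x]$ is bounded, and Eqn. (18) follows.

We now apply the theorem to particular wires. Let $H_0$ be translation invariant. Suppose that at some energy the unimodular eigenvalues $e^{ik_j}$ of its transfer matrix are simple and at least two in number, and that the derivatives $dk_j/dE$ are distinct. This persists on an interval. There (i) holds, and (ii) holds because $u^j$ is a fixed positive multiple of $dk_j/dE$.

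Each $k_j-k_{j'}$ is strictly monotone on this interval, and $\varphi=\pm pk$ when $q=p+1$. Also, only countably many $x$ satisfy $\ell_nx\to0$ modulo $2\pi$. Indeed, as $\ell_{n+1}/\ell_n$ is bounded, the $x$ for which $\ell_nx$ stays sufficiently near $2\pi\mathbb Z$ for all $n\ge n_0$ are isolated. So all but countably many energies in the interval are seeds.

For a square-lattice strip of width $d$ with free edges, the bands are

$$E=2\cos k+2\cos\frac{\pi j}{d+1},\qquad j=1,\dots,d.$$

Two velocities coincide, or one vanishes, only at finitely many energies. For a single-orbital chain, let the hopping distances have greatest common divisor one, and let $\varepsilon(k)$ be the dispersion. Equality of two velocities on an interval would give $\varepsilon(k+c)\equiv\varepsilon(k)$ with $c\notin2\pi\mathbb Z$, which is impossible.

In both cases seeds are dense in the spectrum. *Given any open interval meeting that spectrum, every sufficiently weak modulation of the form (2) has in it a set of extended energies of dimension one.* The modulation may mix all the channels and may break time reversal.

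The modulation need not be weak. Take the CMC of Ref. [3], with zero site energies, $t_L=1$ and $t_S=2$. In the notation of that paper, and with the original numbering of levels, $T_1=M_\gamma M_\delta M_\beta$, $T_2=M_\alpha^2T_1$ and $T_3=T_1^2T_2$. Their traces are

$$x_1=\frac{E^3-9E}4,\qquad x_2=(E^2-2)x_1-\frac E4,\qquad x_3=(x_1^2-2)x_2-\frac E4.$$

At $E=3$ we have $T_1^2=-I$, so $T_3=-T_2$. The eigenvalues of $T_2$ are $e^{\pm ik}$ with $2\cos k=-3/4$. As $-3/4$ is not an algebraic integer, $k/\pi$ is irrational, and $\varphi^1-\varphi^2\equiv-2k$ satisfies (iii). Further, $dx_2/dE=125/4$ and $dx_3/dE=-251/4$. The eigenphases $k$ of $T_2$ and $k+\pi$ of $T_3$ therefore move in the same direction, and $u^1=-u^2\ne0$.

Thus $E=3$ is a seed, and every neighbourhood of it contains a set of extended energies of dimension one. The countable family of Ref. [3], proposed there as the complete set of extended states, accounts for only a zero-dimensional part of it.

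In general, dimension one cannot be improved to positive Lebesgue measure, since the whole spectrum of the on-site CMC has measure zero [16]. The argument gives nothing for $q=1$, which includes the Fibonacci chain, because then $Q=1$. We have also not treated the integer scale factors with $q\ne p+1$, or wires whose channels are exactly degenerate. Within these limits, extended states require no exact resonance of any cluster and persist under all small changes of the hamiltonian (2).

**References**

[1] D. H. Dunlap, H.-L. Wu and P. W. Phillips, Phys. Rev. Lett. **65**, 88 (1990).

[2] M. Severin, M. Dulea and R. Riklund, J. Phys.: Condens. Matter **1**, 8851 (1989).

[3] S. Sil, S. N. Karmakar, R. K. Moitra and A. Chakrabarti, Phys. Rev. B **48**, 4192 (1993); cond-mat/9307052.

[4] A. Chakrabarti, S. N. Karmakar and R. K. Moitra, Phys. Rev. B **50**, 13276 (1994); cond-mat/9407038.

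[5] A. Bovier and J.-M. Ghez, J. Phys. A **28**, 2313 (1995); cond-mat/9402102.

[6] Q. Liu and Y. Qu, Commun. Math. Phys. **338**, 867 (2015).

[7] Q. Liu, Y. Qu and X. Yao, Commun. Math. Phys. **394**, 1039 (2022).

[8] Q. Liu and Y. Lv, *The Hausdorff dimension of the spectrum of the Thue–Morse Hamiltonian*, arXiv:2609.12782.

[9] B. Pal and A. Chakrabarti, arXiv:1310.3372; A. Mukherjee, A. Nandy and A. Chakrabarti, arXiv:1608.05236; A. Moustaj, M. Röntgen, C. V. Morfonios, P. Schmelcher and C. Morais Smith, arXiv:2208.05178.

[10] M. Kolář and M. K. Ali, Phys. Rev. A **42**, 7112 (1990).

[11] M. W. Hirsch, C. C. Pugh and M. Shub, *Invariant Manifolds* (Springer, 1977).

[12] J. B. Garnett, *Bounded Analytic Functions* (Academic Press, 1981), Chap. I.

[13] D. Blackwell, Pacific J. Math. **6**, 1 (1956).

[14] K. Falconer, *Fractal Geometry* (Wiley, 1990), Chap. 4.

[15] D. Damanik and S. Tcheremchantsev, Commun. Math. Phys. **236**, 513 (2003); S. Jitomirskaya, H. Schulz-Baldes and G. Stolz, Commun. Math. Phys. **233**, 27 (2003).

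[16] D. Lenz, Commun. Math. Phys. **227**, 119 (2002); Q.-H. Liu, B. Tan, Z.-X. Wen and J. Wu, J. Stat. Phys. **106**, 681 (2002).
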